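\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\makeatletter
\renewcommand{\@seccntformat}[1]{\S\csname the#1\endcsname\quad}
\makeatother
\renewcommand{\refname}{Bibliography}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}

\title{Kazhdan groups from buildings, without eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

For a second countable locally compact group $G$, Kazhdan's property (T)
amounts to the vanishing of the continuous cohomology $H^1_{ct}(G,\rho)$
for all unitary representations $\rho$. Groups acting on buildings often
have such vanishing in every positive degree below the dimension.

Garland \cite{Ga} discovered this phenomenon for euclidean buildings.
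Dymara and Januszkiewicz \cite{DJ1} used the Ballmann--\'Swi\k{a}tkowski
form of his method \cite{BS} to treat non-discrete groups acting on
hyperbolic buildings. We give a short elementary proof of their theorem.

\begin{main}\label{main}
Let $W$ be a Coxeter group generated by the reflections in the faces of a
compact hyperbolic $n$-simplex, $n\ge2$. There is $q_0=q_0(W)$ with the
following property. Let $X$ be a building of type $W$ and thickness $q+1$,
where $q\ge q_0$, and let $G$ be a cocompact unimodular group of simplicial
automorphisms of $X$, closed in the compact--open topology. Then
\[
H^k_{ct}(G,\rho)=0\qquad(1\le k\le n-1)
\]
for every unitary representation $\rho$. In particular $G$ has
property~(T).
\end{main}

We add three comments.

1. This is Theorem 1 of \cite{DJ1} in full. The group need not be
transitive on chambers or preserve types, and the building need not come
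from a $BN$ pair. The proof applies equally to euclidean simplices.

2. The shortest earlier proof that we know has three parts: Garland's
localization of the Laplacian to weighted links \cite{BS,DJ1}, Oppenheim's
descent of spectral gaps, which reduces the problem to one-dimensional
links \cite{O1,O3}, and the Feit--Higman computation of the spectra of
generalized polygons \cite{FH}. The method of angles between subspaces
\cite{DJ2,Ka,GO} treats chamber transitive groups, and general ones when
$k=1$ \cite{O5}. In higher degrees it replaces the first two parts by a
decomposition theorem for Hilbert spaces, and it keeps the third. We use
none of these results.

3. The price is the size of $q_0$. Ours is effective, but the spectral
methods give much smaller values.

\medskip
The proof has two steps. Both concern the operators $E_I$ which average a
function over the chambers sharing a face of type $I$.

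The first (\S3) imitates the proof that a simplex is acyclic. We cone a
cocycle off to an average vertex of each type in turn. If $E_IE_{I'}$ is
close to $E_{I\cap I'}$, the triangle inequality shows that the cocycle has
shrunk by a definite factor, and a geometric series gives a primitive.

The second (\S4) shows that these operators are close when $q$ is large.
It rests on one count. In a finite building of diameter $N$, a random
gallery following the longest word reaches each chamber with probability
at least $(q+1)^{-N}$, and there are at least $q^N$ chambers. So its
endpoint is nearly uniform.

Sections 1 and 2 contain known material, with proofs. From the theory of
buildings we quote only the three textbook facts listed in \S4.

\medskip
{\sl Credits.} The closest earlier work is \cite{DJ2} and Oppenheim's
development of it: almost commuting projections appear in \cite{O2}, and
the setting of \S1 is that of \cite{O4,O5}. The relation
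$E_IE_{I'}\approx E_{I\cap I'}$ also underlies \cite{GLL}. Our cone
operators are the one-type pieces of Garland's codifferential (compare
\cite{O3}), and averaging of cones is familiar from work of Gromov, see
\cite{LMM}. Sweeps through the types are studied, for functions on
chambers, in \cite{AP}. Walks along the longest word were analysed with
Hecke algebra characters by Diaconis and Ram \cite{DR}. Subtracting a
multiple of the uniform matrix from a stochastic one is Doeblin's trick.
Asymptotic spectral bounds for finite buildings with a strongly transitive
group, avoiding exact spectra, are in \cite{Ga} and \cite{EK}. What we have
not found elsewhere is the contraction argument of Theorem~\ref{vanish} and
the counting proof of Proposition~\ref{small}.

\section{Generalities about averages}

In \S\S1--3, $X$ is a connected locally finite simplicial complex which is
the union of its $n$-simplices, called chambers. Each vertex has a type in
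a set $S$ of size $n+1$, and each chamber $c$ has exactly one vertex $c_s$
of each type $s$. The group $G$ is a closed cocompact subgroup of
$\operatorname{Aut}(X)$, and $\rho$ is a continuous unitary representation
of $G$ on $\cH$. The stabilizer $G_\sigma$ of a simplex is open. It is also
compact, being closed in the product of the finite permutation groups of
the balls around $\sigma$. Thus $G$ is locally compact. Let $\mu$ be a left
Haar measure.

For $\emptyset\ne I\subset S$ and a function $f$ on chambers, let $E_If(c)$
be the mean of $f$ over the chambers $c'$ with $c'_s=c_s$ for all $s\in I$.
On the space $\ell^2$ of square summable scalar functions on chambers,
$E_I$ is an orthogonal projection. Using the operator norm on $\ell^2$, put
\[
\eps(X)=\max_{I\cap I'\ne\emptyset}\|E_IE_{I'}-E_{I\cap I'}\|.
\]

Suppose that $G$ is unimodular and preserves types. The $E_I$ then also act
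on the Hilbert space $F$ of equivariant maps from chambers to $\cH$, with
the norm
\[
\|f\|^2=\sum_{c\bmod G}\frac{|f(c)|^2}{\mu(G_c)}.
\]
This finite sum does not depend on the choice of representatives, because
conjugate subgroups have equal measure. This is our only use of
unimodularity.

\begin{lemma}\label{transfer}
For $f\in F$ and $I\cap I'\ne\emptyset$ we have
\[
\|f-E_If\|\le\|f\|,\qquad
\|(E_IE_{I'}-E_{I\cap I'})f\|\le\eps(X)\|f\|.
\]
\end{lemma}

\begin{proof}
Pick $s\in I\cap I'$, and let $v$ run over representatives of the orbits of
vertices of type $s$. An orbit of chambers meets exactly one of the sets
$\{c:c\ni v\}$. It meets it in a single $G_v$-orbit, of size
$\mu(G_v)/\mu(G_c)$. Hence
\[
\|f\|^2=\sum_v\frac1{\mu(G_v)}\sum_{c\ni v}|f(c)|^2 .
\]
The two operators act on each finite set $\{c:c\ni v\}$ separately, by
scalar matrices of norms at most $1$ and $\eps(X)$. These bounds persist
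after tensoring with the identity of $\cH$.
\end{proof}

\section{The comparison lemma of Borel and Wallach}

Write $C^k(X,\rho)$ for the space of alternating $G$-equivariant maps from
ordered $k$-simplices to $\cH$, and $d$ for the simplicial coboundary.
Recall that $H^*_{ct}(G,\rho)$ is the cohomology of the complex of
continuous equivariant maps $G^{p+1}\to\cH$. The next lemma is a case of
\cite[X.1.12]{BW}; we include the standard argument.

\begin{lemma}\label{compare}
If $X$ is acyclic, then $H^*_{ct}(G,\rho)\cong H^*(C^*(X,\rho))$.
\end{lemma}

\begin{proof}
For $p,r\ge-1$, let $D^{p,r}$ consist of the continuous equivariant
$\cH$-valued maps $u(g_0,\dots,g_p;\sigma)$, where $g_i\in G$, which are
alternating in the ordered $r$-simplex $\sigma$ (empty if $r=-1$). This is
a double complex, and its edges $D^{*,-1}$ and $D^{-1,*}$ are, in
nonnegative degrees, the two complexes in question. Both compute the total
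cohomology of the part $p,r\ge0$, provided that $D^{p,*}$ and $D^{*,r}$ are
exact for $p,r\ge0$.

Let $\gamma$ be a contraction of the augmented chain complex of $X$, and
extend $u$ linearly to chains. Then $D^{p,*}$ is contracted by
\[
u\longmapsto u(g_0,\dots,g_p;\,g_0\gamma g_0^{-1}\sigma).
\]
Continuity is preserved, since the finite chain $g_0\gamma g_0^{-1}\sigma$
is locally constant in $g_0$.

Let $Y$ be a finite subcomplex whose translates cover $X$. The sets
$A_\sigma=\{g:\sigma\subset gY\}$ are nonempty, compact and open, and
$A_{g\sigma}=gA_\sigma$. So $D^{*,r}$ is contracted by
\[
u\longmapsto\frac1{\mu(A_\sigma)}\int_{A_\sigma}
u(g,g_0,\dots,g_{p-1};\sigma)\,d\mu(g).\qedhere
\]
\end{proof}

\section{Vanishing criterion}

\begin{theorem}\label{vanish}
Let $G$ be unimodular and type preserving. If $1\le k\le n-1$ and
$\lambda=(k+1)\eps(X)<1$, then $H^k(C^*(X,\rho))=0$.
\end{theorem}

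\begin{proof}
For a sequence of types $I=(i_0,\dots,i_k)$, let $I_j$ be $I$ with $i_j$
deleted, and let $sI$ be $I$ preceded by $s$. A cochain $\phi$ is
determined by its components
\[
\phi_I\in F,\qquad \phi_I(c)=\phi(c_{i_0},\dots,c_{i_k}),
\]
which we take to be zero if $I$ has a repetition. They satisfy
$E_I\phi_I=\phi_I$, and the coboundary is given by
$(d\psi)_I=\sum_j(-1)^j\psi_{I_j}$. The $k$-cocycles form a Banach space
$Z$ under the norm $\|\phi\|=\max_I\|\phi_I\|$.

For $\phi\in Z$ and $s\in S$, define the cone $h_s\phi\in C^{k-1}(X,\rho)$
by letting $h_s\phi(\tau)$ be the mean of $\phi(c_s,\tau)$ over the
chambers $c\supset\tau$. Put $T_s\phi=\phi-dh_s\phi$. This is a cocycle
cohomologous to $\phi$, and for $I$ without repetitions
\[
(T_s\phi)_I=\phi_I-\sum_{j=0}^k(-1)^jE_{I_j}\phi_{sI_j}.
\]
The $I_j$ are nonempty because $k\ge1$.

If $s\in I$, say $s=i_j$, then only the $j$-th term of the sum survives,
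and $(T_s\phi)_I=\phi_I-E_{I_j}\phi_I$. By Lemma~\ref{transfer},
\begin{equation}\label{in}
\|(T_s\phi)_I\|\le\|\phi_I\|\qquad(s\in I).
\end{equation}
If $s\notin I$, then $(d\phi)_{sI}=0$ reads
$\phi_I=\sum_j(-1)^j\phi_{sI_j}$. Applying $E_I$ to this equation and using
$\phi_{sI_j}=E_{sI_j}\phi_{sI_j}$, we get
\[
(T_s\phi)_I=\sum_{j=0}^k(-1)^j\,(E_IE_{sI_j}-E_{I_j})\,\phi_{sI_j}.
\]
Since $I\cap sI_j=I_j$, Lemma~\ref{transfer} gives
\begin{equation}\label{out}
\|(T_s\phi)_I\|\le\lambda\|\phi\|\qquad(s\notin I).
\end{equation}

Let $T$ be the product of all the $T_s$, in any order. By \eqref{in} and
\eqref{out}, no factor increases the norm. Each $I$ omits some type $s$,
because $k<n$. Once the factor $T_s$ has been applied, the $I$-component
has norm at most $\lambda\|\phi\|$, and by \eqref{in} and \eqref{out} the
later factors keep this bound. Thus $\|T\|\le\lambda<1$, and $1-T$ maps $Z$
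onto $Z$. But $\phi-T\phi$ is always a coboundary.
\end{proof}

\section{Thick buildings}

Let $W$ be as in Theorem~\ref{main}, with its set $S$ of $n+1$ generating
reflections. We need only that $W$ is infinite and that
$W_J=\langle J\rangle$ is finite for $J\subsetneq S$. Let $X$ be a building
of type $W$ and thickness $q+1$, so that each $(n-1)$-simplex lies in $q+1$
chambers. Its vertices have types in $S$. A gallery of type $s_1\dots s_l$
is a sequence of $l+1$ chambers whose $i$-th step changes exactly the
vertex of type $s_i$. A $J$-residue is the set of all chambers containing a
given face of type $S\setminus J$. We use the following facts.

\begin{itemize}
\item[(a)] There is a $W$-valued distance $\delta$ on chambers. Given a
reduced word for $w$, the number of galleries of that type from $c$ to $c'$
is one if $\delta(c,c')=w$, and zero otherwise. Two chambers lie in the
same $J$-residue if and only if their distance is in $W_J$. See
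\cite[Chapter 3]{Ro} or \cite[Chapters 4, 5]{AB}. In particular $X$ is
locally finite.
\item[(b)] Any reduced word for the longest element of a finite Coxeter
group contains a reduced word for each element of that group as a
subsequence \cite[2.2.2 and 2.3.1]{BB}.
\item[(c)] A building with infinite Weyl group is contractible
\cite[Theorem 4.127]{AB}.
\end{itemize}

For $J\subsetneq S$, let $P_J=E_{S\setminus J}$ be the operator on $\ell^2$
which averages over $J$-residues. We write $P_s$ and $P_{st}$ when $J$ is
$\{s\}$ or $\{s,t\}$. Clearly $P_sP_J=P_JP_s=P_J$ for $s\in J$.

\begin{lemma}\label{count}
If $J\subsetneq S$ and $s_1\dots s_N$ is a reduced word for the longest
element of $W_J$, then
\[
\|P_{s_1}\cdots P_{s_N}-P_J\|\le\frac N{q+1}.
\]
\end{lemma}

\begin{proof}
We may work in one $J$-residue $R$, where $M=P_{s_1}\cdots P_{s_N}$ and
$P_J$ are doubly stochastic matrices. The entry $M(c,c')$ is $(q+1)^{-N}$
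times the number of $N$-step walks from $c$ to $c'$ whose $i$-th step
either pauses or changes just the vertex of type $s_i$. By (a) and (b)
there is always such a walk, so all entries of $M$ are at least
$(q+1)^{-N}$. By (a), the $q^N$ walks from $c$ without pauses have distinct
endpoints. So $\#R\ge q^N$, and all entries of $P_J$ are at most $q^{-N}$.

Put $\theta=(q/(q+1))^N$. The matrix $M-\theta P_J$ has nonnegative
entries, and its rows and columns sum to $1-\theta$. By Cauchy--Schwarz,
its norm is at most $1-\theta\le N/(q+1)$. Finally,
$M-P_J=(M-\theta P_J)(1-P_J)$.
\end{proof}

\begin{proposition}\label{small}
For fixed $W$, we have $\eps(X)\to0$ as $q\to\infty$, uniformly in $X$.
\end{proposition}

\begin{proof}
Write $A\approx B$ if $\|A-B\|$ has a bound which depends only on $W$ and
$q$ and tends to $0$ as $q\to\infty$. We must show that
$P_JP_K\approx P_{J\cup K}$ whenever $J\cup K\ne S$.

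Let $s\ne t$. As $n\ge2$, we have $\{s,t\}\ne S$, and $st$ has finite order
$m$. Consider the orthogonal projections $a=P_s-P_{st}$ and $b=P_t-P_{st}$.
Their alternating product with $m$ factors is
\[
x=aba\cdots=(P_sP_tP_s\cdots)-P_{st},
\]
so $\|x\|\le m/(q+1)$ by Lemma~\ref{count}. Now $xx^*=(aba)^{m-1}$, and
$aba=(ab)(ab)^*$ is self-adjoint. Hence $\|x\|=\|ab\|^{m-1}$, and
\[
\|P_sP_t-P_{st}\|=\|ab\|\le\Bigl(\frac m{q+1}\Bigr)^{1/(m-1)}.
\]
In particular $P_sP_t\approx P_{st}\approx P_tP_s$.

For any $J\subsetneq S$, the word in Lemma~\ref{count} contains each letter
of $J$, by (b). Reordering its factors and using $P_s^2=P_s$, we obtain
$P_J\approx\prod_{s\in J}P_s$, in any order. By the same two moves,
\[
P_JP_K\approx\prod_{s\in J}P_s\prod_{s\in K}P_s
\approx\prod_{s\in J\cup K}P_s\approx P_{J\cup K}.
\]
All factors have norm at most $1$ and the number of moves is bounded in
terms of $W$, so the errors are uniform.
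\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{small}, choose $q_0$ so that $\eps(X)<1/n$ for
$q\ge q_0$. Any two chambers are joined by a gallery, so an assignment of
types is determined by its values on one chamber. Therefore $G$ permutes
the types, and its type preserving subgroup $G_0$ is open and of finite
index. It follows that $G_0$ is closed, cocompact and unimodular.

Let $\phi$ be a $G$-equivariant $k$-cocycle on $X$, with $1\le k\le n-1$.
By Theorem~\ref{vanish}, $\phi=d\psi$ for a $G_0$-equivariant $\psi$. The
mean of the cochains $\sigma\mapsto\rho(g)\psi(g^{-1}\sigma)$ over
$g\in G/G_0$ is a $G$-equivariant primitive of $\phi$. So
$H^k(C^*(X,\rho))=0$, and by (c) and Lemma~\ref{compare},
$H^k_{ct}(G,\rho)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Abramenko P. and Brown K.\,S.,
Buildings: theory and applications,
Grad. Texts in Math. 248, Springer 2008.

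\bibitem{AP} Alev V.\,L. and Parzanchevski O.,
Sequential sweeps and high dimensional expansion,
arXiv:2312.02089.

\bibitem{BS} Ballmann W. and \'Swi\k{a}tkowski J.,
On $L^2$-cohomology and property (T) for automorphism groups of polyhedral
cell complexes,
Geom. Funct. Anal. 7 (1997) 615--645.

\bibitem{BB} Bj\"orner A. and Brenti F.,
Combinatorics of Coxeter groups,
Grad. Texts in Math. 231, Springer 2005.

\bibitem{BW} Borel A. and Wallach N.,
Continuous cohomology, discrete subgroups, and representations of reductive
groups,
Ann. of Math. Studies 94, Princeton 1980.

\bibitem{DR} Diaconis P. and Ram A.,
Analysis of systematic scan Metropolis algorithms using Iwahori--Hecke
algebra techniques,
Michigan Math. J. 48 (2000) 157--190.

\bibitem{DJ1} Dymara J. and Januszkiewicz T.,
New Kazhdan groups,
Geom. Dedicata 80 (2000) 311--317.

\bibitem{DJ2} Dymara J. and Januszkiewicz T.,
Cohomology of buildings and of their automorphism groups,
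Invent. Math. 150 (2002) 579--627.

\bibitem{EK} Evra S. and Kaufman T.,
Bounded degree cosystolic expanders of every dimension,
arXiv:1510.00839.

\bibitem{FH} Feit W. and Higman G.,
The nonexistence of certain generalized polygons,
J. Algebra 1 (1964) 114--131.

\bibitem{Ga} Garland H.,
$p$-adic curvature and the cohomology of discrete subgroups of $p$-adic
groups,
Ann. of Math. 97 (1973) 375--423.

\bibitem{GO} Grinbaum-Reizis Z. and Oppenheim I.,
Curvature criterion for vanishing of group cohomology,
Groups Geom. Dyn. 16 (2022) 843--862; corrected version arXiv:1912.05839.

\bibitem{GLL} Gur T., Lifshitz N. and Liu S.,
Hypercontractivity on high dimensional expanders: approximate Efron--Stein
decompositions for $\varepsilon$-product spaces,
arXiv:2111.09375.

\bibitem{Ka} Kassabov M.,
Subspace arrangements and property T,
Groups Geom. Dyn. 5 (2011) 445--477.

\bibitem{LMM} Lubotzky A., Meshulam R. and Mozes S.,
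Expansion of building-like complexes,
arXiv:1407.6303.

\bibitem{O1} Oppenheim I.,
Vanishing of cohomology and property (T) for groups acting on weighted
simplicial complexes,
Groups Geom. Dyn. 9 (2015) 67--101.

\bibitem{O2} Oppenheim I.,
Vanishing of cohomology with coefficients in representations on Banach
spaces of groups acting on buildings,
Comment. Math. Helv. 92 (2017) 389--428.

\bibitem{O3} Oppenheim I.,
Local spectral expansion approach to high dimensional expanders part I:
descent of spectral gaps,
arXiv:1709.04431.

\bibitem{O4} Oppenheim I.,
Banach \.Zuk's criterion for partite complexes with application to random
groups,
arXiv:2112.02929.

\bibitem{O5} Oppenheim I.,
Property (T) for groups acting on affine buildings,
arXiv:2410.05716.

\bibitem{Ro} Ronan M.,
Lectures on buildings,
Academic Press 1989.

\end{thebibliography}
\end{document}
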